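\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\baselineskip 15pt

\title[A short proof of orbital stability]
{A short proof of the orbital stability of smooth solitary waves for the $b$-family of Camassa-Holm equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Long and Liu proved that the smooth solitary waves of the $b$-family of Camassa-Holm equations are orbitally stable for every $b>1$, by verifying a monotonicity criterion of Lafortune and Pelinovsky. We give a short and elementary proof of their theorem. After a change of variable, the integral in the criterion has an integrand that is monotone in the parameter, and this monotonicity comes down to Bernoulli's inequality.
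\end{abstract}
\maketitle

\section{Introduction}

The $b$-family of Camassa-Holm equations, or $b$-CH equation,
\begin{equation}\label{CH}
u_t-u_{txx}+(b+1)uu_x=bu_xu_{xx}+uu_{xxx},
\end{equation}
models unidirectional shallow water waves \cite{DHH,DGH}. Here $u=u(t,x)$ is a velocity and $b$ is a real parameter. Its integrable members are the Camassa-Holm equation \cite{CH} ($b=2$) and the Degasperis-Procesi equation \cite{DP} ($b=3$).

For $b>1$, the solitary waves of speed $c>0$ on the zero background are peakons. Their orbital stability was proved by Constantin and Strauss \cite{CS1} for $b=2$, and has recently been treated for all $b>1$ by Chen and Qiao \cite{CQ}.

On a background $k\in(0,\frac{c}{b+1})$ the solitary waves are smooth. Their stability was established in \cite{CS2} for $b=2$ and in \cite{LLW} for $b=3$. For general $b>1$, Lafortune and Pelinovsky \cite{LP} showed that stability holds if a certain integral $Q$ over the wave profile increases with $k$. They proved this monotonicity for $b=2,3$ and left the general case open.

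Long and Liu \cite{LL} solved the problem with methods from the theory of period functions. They turn the profiles into level curves of an auxiliary Hamiltonian system and differentiate an improper integral along these curves. This leads to two inequalities, each of which they prove by continuation in $b$ and elimination of a variable. The method was carried over to $0<b\le1$ in \cite{LLLY}. We know of no other proof for general $b>1$.

The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Long and Liu \cite{LL}]\label{main}
Let $b>1$, $c>0$ and $0<k<\frac{c}{b+1}$. Then the smooth solitary wave of \eqref{CH} with speed $c$ and background $k$ is orbitally stable.
\end{theorem}

Like Long and Liu, we start from the criterion of \cite{LP}, but we use no result of \cite{LL}. The normalized profile satisfies $z'^2=z^2-\lambda N(z)$, where $N$ is explicit and only $\lambda$ depends on $c$ and $k$. The new step is to take $y=N(z)$ as the variable of integration. Then $z'^2$ is the gap between the graph of a fixed function $f(y)$ and one of its chords, and the criterion follows from the single inequality $f'''>0$. The rescaling to a fixed interval and the function $yf'-2f$ used below are familiar from the study of time maps; see Smoller and Wasserman \cite{SW}.

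Section \ref{sect-2} states the criterion and writes $Q$ as a quadrature. Section \ref{sect-3} reduces the criterion to $f'''>0$, and Section \ref{sect-4} checks this inequality, which completes the proof. The appendix is not needed for the proof. It shows that the spectral theory behind the criterion can also be avoided.

\section{Stability criterion and transformation of the profile equation}\label{sect-2}

Fix $b>1$ and $c>0$. In terms of $m=u-u_{xx}$, equation \eqref{CH} reads
\begin{equation}\label{m}
m_t+um_x+bmu_x=0.
\end{equation}
We consider it in $X_k=\{m:\ m-k\in H^1(\R),\ m>0\}$, with the notion of stability used in \cite{LP,LL}.

\begin{definition}\label{def}
A travelling wave $\mu(x-ct)$ of \eqref{m}, with $\mu\in X_k$, is \emph{orbitally stable} if for each $\varepsilon>0$ there is $\delta>0$ with the following property. Every $m_0\in X_k$ with $\|m_0-\mu\|_{H^1}<\delta$ is the initial value of a unique solution $m\in C^0(\R,X_k)$, and
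$$\inf_{x_0\in\R}\|m(t,\cdot)-\mu(\cdot-x_0)\|_{H^1}<\varepsilon\quad\text{for all }t\in\R.$$
\end{definition}

For the velocity $u$, this is stability in the $H^3$ norm. The following is the only result that we quote.

\begin{lemma}[{\cite[Theorem 1 and Lemma 1]{LP}}]\label{crit}
For each $k\in(0,\frac{c}{b+1})$, equation \eqref{CH} has a unique smooth solitary wave $\phi(x-ct)$ with $\phi'(0)=0$ and $\phi\to k$ as $|x|\to\infty$. It satisfies $0<\phi<c$, and $\mu=\phi-\phi''\in X_k$ tends to $k$ exponentially. The wave is orbitally stable if
$$
Q(k)=\int_{\R}\Big[b\,\frac{c-k}{c-\phi}-\Big(\frac{c-k}{c-\phi}\Big)^{b}-b+1\Big]dx
$$
is a strictly increasing function of $k$.
\end{lemma}

For $z<1$ put
$$N(z)=(1-z)^{1-b}-1-(b-1)z.$$
Then $N(0)=N'(0)=0$ and
\begin{gather}
N'=(b-1)\big((1-z)^{-b}-1\big)=\frac{(b-1)(N+bz)}{1-z},\label{N1}\\
N''=b(b-1)(1-z)^{-b-1}>0,\qquad N'''=\frac{b+1}{1-z}\,N''>0.\label{N2}
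\end{gather}
By Taylor's formula, the function
$$h(z):=\frac{N(z)}{z^2}=\int_0^1(1-s)N''(sz)\,ds$$
satisfies $h>0$ and $h'>0$ on $(-\infty,1)$. Moreover $h(0)=\frac{b(b-1)}2$, and $h(z)\to\infty$ as $z\to1$.

As in \cite{LP}, we normalize the profile by $z=\frac{\phi-k}{c-k}$. We also set
$$\lambda=\frac{2k}{(b-1)(c-k)}.$$
As $k$ runs through $(0,\frac c{b+1})$, the number $\lambda$ increases from $0$ to $\lambda_*=1/h(0)$. Hence there is a unique $a\in(0,1)$ with $\lambda h(a)=1$, and $da/dk<0$.

For the travelling wave, \eqref{m} says that $(c-\phi)^b\mu$ is constant, so $\mu=k(1-z)^{-b}$. The relation $\phi-\phi''=\mu$ becomes $z''=z-\frac\lambda2N'(z)$. Since $z\to0$ at infinity, integration gives
\begin{equation}\label{quad}
z'^2=z^2-\lambda N(z)=z^2\big(1-\lambda h(z)\big).
\end{equation}
The right-hand side vanishes only at $0$ and at $a$, and the zero at $a$ is simple. Thus $z$ is even and decreases from $a$ to $0$ on $[0,\infty)$. The integrand of $Q$ equals $-N(z)/(1-z)$, and therefore
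\begin{equation}\label{Q}
-Q=\int_\R\frac{N(z)}{1-z}\,dx=2\int_0^a\frac{N(z)\,dz}{(1-z)\sqrt{z^2-\lambda N(z)}}.
\end{equation}

\section{Preparation for the analysis of the criterion}\label{sect-3}

The function $N$ maps $[0,1)$ increasingly onto $[0,\infty)$, so we may define $f$ by
$$f(y)=z^2,\qquad y=N(z),\qquad 0\le z<1.$$
It is smooth for $y>0$ and does not depend on $k$.

\begin{lemma}\label{red}
If $f'''>0$ on $(0,\infty)$, then $Q$ is strictly increasing in $k$.
\end{lemma}

\begin{proof}
Let $Y=N(a)$, so that $\lambda=f(Y)/Y$ and $dY/dk<0$. In \eqref{Q} we substitute $y=N(z)$, using \eqref{N1}, and then $y=sY$. This gives
\begin{equation}\label{Q2}
-Q=\frac{2}{b-1}\int_0^Y\frac{W(y)\,dy}{\sqrt{f(y)-\lambda y}}
=\frac{2}{b-1}\int_0^1\frac{W(sY)}{\sqrt{D(s,Y)}}\,ds,
\end{equation}
where
$$
W(y)=\frac{y}{y+bz}=\Big(1+\frac{b}{zh(z)}\Big)^{-1},\qquad
D(s,Y)=\frac{f(sY)-sf(Y)}{Y^2}.
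$$
Both are positive for $y>0$ and $0<s<1$. Since $zh(z)$ increases with $z$, the function $W$ is increasing.

To treat $D$, let $\theta(y)=yf'(y)-2f(y)$. Then $\theta''=yf'''>0$. Also $\theta=2zN/N'-2z^2\to0$ as $y\to0$, because $0<N/N'<z$. Strict convexity of $\theta$ now yields
$$
\frac{\partial D}{\partial Y}=\frac{\theta(sY)-s\,\theta(Y)}{Y^3}<0,\qquad 0<s<1.
$$
So the last integrand in \eqref{Q2} has a positive $Y$-derivative for every $s\in(0,1)$. Hence $-Q$ is strictly increasing in $Y$, and $Q$ is strictly increasing in $k$.
\end{proof}

\begin{remark}
Fatou's lemma, applied to the difference quotients of \eqref{Q2}, shows that the lower derivative of $Q$ is positive at every $k$. Thus the argument also rules out a degenerate point with $Q'(k)=0$.
\end{remark}

\section{Proof of the main result}\label{sect-4}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{crit} and \ref{red}, it suffices to show that $f'''>0$. Let $0<z<1$. Applying $\frac{d}{dy}=\frac1{N'}\frac{d}{dz}$ three times to $z^2$ and using \eqref{N2}, we find
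$$
f'=\frac{2z}{N'},\qquad f''=\frac{2(N'-zN'')}{(N')^3},\qquad f'''=\frac{2N''}{(N')^5}\,T(z),
$$
where
$$T(z)=3(zN''-N')-\frac{(b+1)zN'}{1-z}.$$
Now $T(0)=0$, and \eqref{N1} and \eqref{N2} give
$$
T'(z)=(b+1)\Big(\frac{2zN''}{1-z}-\frac{N'}{(1-z)^2}\Big)
=\frac{b^2-1}{(1-z)^{b+2}}\Big((1-z)^b-1+2bz\Big).
$$
This is positive by Bernoulli's inequality $(1-z)^b\ge1-bz$. Hence $T>0$ on $(0,1)$. Since $N'$ and $N''$ are positive there, $f'''>0$.
\end{proof}

\appendix
\section{The criterion without spectral theory}

In \cite{LP}, the stability assertion of Lemma \ref{crit} is obtained from the spectrum of a Hessian, in the spirit of \cite{GSS}. Here we derive it directly from the monotonicity of $Q$. We combine three classical devices: completing a square \cite{Bog}, splitting the line at a maximum point \cite{CS1}, and a compactness argument by contradiction \cite{CL}.

We take two facts about the Cauchy problem from \cite[Section 1]{LP}. First, each $m_0\in X_k$ generates a unique solution $m\in C^0(\R,X_k)$. Second, with $v=1-(k/m)^{1/b}$, the quantities
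$$
G(v)=\int_\R\frac{v_x^2+v^2}{1-v}\,dx,\qquad C(v)=\int_\R\frac{N(v)}{1-v}\,dx
$$
are conserved. In the notation of \cite{LP} they are $k^{1/b}\hat F_2+k^{-1/b}\hat F_1$ and $k^{-1}\hat E-bk^{-1/b}\hat F_1$, with the integrands added before integration.

The map $m\mapsto v$ is a homeomorphism of $X_k$ onto $\{v\in H^1:v<1\}$, and $G$ and $C$ are continuous on this set. The given wave $\mu$ is sent to its normalized profile, which we call $z_0$, with parameters $\lambda_0$ and $a_0$. Let $I(\lambda)$ denote the right-hand side of \eqref{Q}. By Sections \ref{sect-3} and \ref{sect-4}, $I$ is strictly decreasing on $(0,\lambda_*)$.

\smallskip
\noindent$\bullet$ \emph{An identity.}
Let $v\in H^1$ satisfy $\max v=v(0)=a\in(0,1)$, and put $\lambda=1/h(a)\in(0,\lambda_*)$. Since $h$ is increasing, $P_\lambda(\xi)=\xi\sqrt{1-\lambda h(\xi)}$ is defined for all $\xi\le a$. Expanding the square and integrating the cross term on each half-line, we get
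$$
R(v):=\int_\R\frac{\big(v_x+\sgn(x)P_\lambda(v)\big)^2}{1-v}\,dx
=G(v)-\lambda C(v)-4\int_0^a\frac{P_\lambda(\xi)}{1-\xi}\,d\xi .
$$
By \eqref{Q} and Tonelli's theorem,
$$
\int_\lambda^{\lambda_*}I(\sigma)\,d\sigma
=\int_0^a\frac{2}{1-\xi}\int_\lambda^{1/h(\xi)}\frac{N(\xi)\,d\sigma}{\sqrt{\xi^2-\sigma N(\xi)}}\,d\xi
=4\int_0^a\frac{P_\lambda(\xi)}{1-\xi}\,d\xi .
$$
We have $R(z_0)=0$ by \eqref{quad}, and $C(z_0)=I(\lambda_0)$. Subtracting the identities for $v$ and $z_0$ gives
\begin{equation}\label{id}
G(v)-G(z_0)-\lambda\big(C(v)-C(z_0)\big)=R(v)+\int_{\lambda_0}^{\lambda}\big(I(\lambda_0)-I(\sigma)\big)\,d\sigma .
\end{equation}
Both terms on the right are nonnegative, and the second increases strictly as $\lambda$ moves away from $\lambda_0$.

\smallskip
\noindent$\bullet$ \emph{Stability.}
Suppose that Definition \ref{def} fails for some $\varepsilon$, which we may take as small as we wish. By continuity in time, there are solutions $m_n$ with $m_n(0)\to\mu$ and times $t_n$ such that $m_n(t_n)$ is at distance exactly $\varepsilon$ from the set of translates of $\mu$. Let $v_n$ correspond to $m_n(t_n)$. For small $\varepsilon$, the $v_n$ are bounded in $H^1$ and their maxima lie in a compact subset of $(0,1)$. We translate them so that each maximum is attained at $0$.

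By conservation, $G(v_n)\to G(z_0)$ and $C(v_n)\to C(z_0)$. So \eqref{id} gives $R(v_n)\to0$ and $v_n(0)\to a_0$. Along a subsequence, $v_n\to v$ weakly in $H^1$ and locally uniformly, and the limit satisfies
$$v\le v(0)=a_0,\qquad v_x=-\sgn(x)P_{\lambda_0}(v).$$
The function $P_{\lambda_0}$ is locally Lipschitz on $(-\infty,a_0)$, vanishes at $0$, and is positive on $(0,a_0)$. Hence $v=a_0$ on an interval containing $0$, of finite length $\ell\ge0$, and on the two sides of this interval $v$ is a translate of the corresponding half of $z_0$. By Fatou's lemma,
$$C(z_0)+\frac{\ell N(a_0)}{1-a_0}=C(v)\le\lim_{n\to\infty} C(v_n)=C(z_0).$$
Thus $\ell=0$ and $v=z_0$.

Finally, the factors $(1-v_n)^{\pm1/2}$ are uniformly bounded and converge pointwise. So the pairs $(v_n,v_n')/\sqrt{1-v_n}$ converge weakly in $L^2\times L^2$ to $(z_0,z_0')/\sqrt{1-z_0}$. Their squared norms $G(v_n)$ converge to $G(z_0)$, so the convergence is strong, and $v_n\to z_0$ in $H^1$. Translates of $m_n(t_n)$ therefore converge to $\mu$, which contradicts the choice of $t_n$. \qed

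\begin{thebibliography}{99}
{\small

\bibitem{Bog}
E. B. Bogomol'nyi, The stability of classical solutions, Sov. J. Nucl. Phys. \textbf{24} (1976) 449-454.

\bibitem{CH}
R. Camassa, D. D. Holm, An integrable shallow water equation with peaked solitons, Phys. Rev. Lett. \textbf{71} (1993) 1661-1664.

\bibitem{CL}
T. Cazenave, P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, Comm. Math. Phys. \textbf{85} (1982) 549-561.

\bibitem{CQ}
Y. Chen, Z. Qiao, Orbital stability of peakons for the $b$-family of equations, arXiv:2612.21373.

\bibitem{CS1}
A. Constantin, W. A. Strauss, Stability of peakons, Comm. Pure Appl. Math. \textbf{53} (2000) 603-610.

\bibitem{CS2}
A. Constantin, W. A. Strauss, Stability of the Camassa-Holm solitons, J. Nonlinear Sci. \textbf{12} (2002) 415-422.

\bibitem{DHH}
A. Degasperis, D. D. Holm, A. N. W. Hone, A new integrable equation with peakon solutions, Teoret. Mat. Fiz. \textbf{133} (2002) 170-183.

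\bibitem{DP}
A. Degasperis, M. Procesi, Asymptotic integrability, in: Symmetry and Perturbation Theory (Rome, 1998), World Sci. Publ., River Edge, NJ, 1999, 23-37.

\bibitem{DGH}
H. R. Dullin, G. A. Gottwald, D. D. Holm, An integrable shallow water equation with linear and nonlinear dispersion, Phys. Rev. Lett. \textbf{87} (2001) 194501.

\bibitem{GSS}
M. Grillakis, J. Shatah, W. Strauss, Stability theory of solitary waves in the presence of symmetry. I, J. Funct. Anal. \textbf{74} (1987) 160-197.

\bibitem{LP}
S. Lafortune, D. E. Pelinovsky, Stability of smooth solitary waves in the $b$-Camassa-Holm equation, Phys. D \textbf{440} (2022) 133477; arXiv:2201.08094.

\bibitem{LLLY}
J. Li, C. Liu, T. Long, J. Yang, The stability of smooth solitary waves for the $b$-family of Camassa-Holm equations, arXiv:2311.15634.

\bibitem{LLW}
J. Li, Y. Liu, Q. Wu, Orbital stability of smooth solitary waves for the Degasperis-Procesi equation, arXiv:2002.01343.

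\bibitem{LL}
T. Long, C. Liu, Orbital stability of smooth solitary waves for the $b$-family of Camassa-Holm equations, Phys. D \textbf{446} (2023) 133680; arXiv:2210.00172.

\bibitem{SW}
J. Smoller, A. Wasserman, Global bifurcation of steady-state solutions, J. Differential Equations \textbf{39} (1981) 269-290.

}
\end{thebibliography}
\end{document}
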